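\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Cx}{\widehat{\C}}
\newcommand{\Rx}{\widehat{\R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bx}{\bs x}
\newcommand{\by}{\bs y}
\newcommand{\bt}{\bs t}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\CRR}{\operatorname{CRR}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\newtheorem*{def*}{Definition}

\begin{document}

\title[A characterization of multiple SLE(0)]{Conformal Invariance and the Markov Property Characterize Multiple SLE(0)}
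\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberts, Byun, Kang, and Makarov showed that the poles of a real rational function with real critical points drive a commuting, conformally invariant system of Loewner chains that traces its real locus. We prove the converse, assuming only that the driving functions are continuous: a finite collection of disjoint Loewner chains with conformal invariance and the domain Markov property is a multiple SLE$(0)$. Earlier classifications start from a smooth potential or from the null vector equations. We instead extract integrals of motion from the Markov property by means of the Borsuk--Ulam theorem. The method also determines how many marked points this rigidity survives. With one marked boundary point there are exactly $\binom{N}{\lfloor N/2\rfloor}$ commuting systems on the configuration space of $N$ points. In the radial, dipolar, and translation invariant settings every Markov collection is an SLE$(0,\bs\rho)$ system on an open dense set of times, although a potential need not exist. With any further marking the rigidity disappears.
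\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schramm \cite{Sch} found SLE by classifying the random curves that have \textbf{conformal invariance} and the \textbf{domain Markov property}. For a single deterministic chord his classification leaves only the hyperbolic geodesic. For several deterministic chords the natural candidates are the \textbf{multiple SLE}$(0)$ ensembles of Peltola and Wang \cite{PW}, which are the real loci of real rational functions with real critical points. The main theorem of Alberts, Byun, Kang, and Makarov \cite[Theorem 2.2]{ABKM} shows that these loci are traced by commuting SLE$(0,\bs\rho)$ chains whose force points are the poles and critical points of the rational function. Zhang \cite{Zha} extended the construction to curves that run to a marked boundary point, and Makarov and Zhang \cite{MZ} gave a radial version.

In this paper we show that the two axioms allow no other curves. To our knowledge, all previous results in this direction pass through the \textbf{null vector equations}. In \cite[Section 5]{ABKM} these are derived from the axioms under the hypothesis that the drifts of the driving functions are the gradient of a smooth potential. Recently Chen and Wu \cite{CW} classified their global solutions, confirming counts predicted in \cite{PW,ABKM}, and also treated the equations with a constant on the right hand side. For $\kappa>0$ a potential is supplied by Dub\'edat's commutation relations \cite{Dub}, and classifications are given in \cite{KWW,HW,CHW}. However, the term of the commutator that produces the potential is proportional to $\kappa$. At $\kappa=0$ the potential is an additional hypothesis, and we will see that there are commuting systems for which it fails.

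Our argument uses neither a potential nor drifts. Growing $N$ curves produces an $N$-parameter family of slit domains, but a domain with $N$ marked boundary points has only $N-3$ moduli. Many nearby slit domains must therefore be conformally equivalent, and by the Markov property the equivalences preserve the curves. We show that they accumulate on three linearly independent rational vector fields, each of which gives a \textbf{field integral of motion} of the kind found in \cite{ABKM}. L\"uroth's theorem then assembles the three fields into one rational function. For a single curve with additional marked points, the relation between conformal self-similarity and the driving function was studied in \cite{LMR,LR}.

Section \ref{sec:results} states the results. Section \ref{sec:IoM} constructs the integrals of motion and derives the SLE$(0,\bs\rho)$ dynamics from them. Section \ref{sec:RRF} proves the characterization of multiple SLE$(0)$, and Section \ref{sec:comm} classifies the commuting systems with one marked boundary point. Section \ref{sec:eg} treats larger markings and gives examples without a potential. Section \ref{sec:end} records what remains open.

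\section{Formulation of Main Results}\label{sec:results}

Throughout, $N\ge1$, $\X_N=\{\bx\in\R^N: x_1<\dots<x_N\}$, and $W_{\bx}(z)=\prod_j(z-x_j)$. The real locus of a real rational function $R$ is $\Gamma(R)=R^{-1}(\Rx)$.

\subsection{Review: Real Rational Functions and Multiple SLE(0)}
A \textbf{link pattern} is an isotopy class of disjoint arcs in $\H$, of which some (the chords) join pairs of the $x_j$ and the others (the rays) join the remaining $x_j$ to $\infty$. There are $\binom{N}{\lfloor N/2\rfloor}$ link patterns. For $N=2n$, the number without rays is $C_n=\frac1{n+1}\binom{2n}{n}$. We use the following known result.

\begin{thm}[\cite{EG02,EGSV,EG11}]\label{thm:EG}
If the critical points in $\C$ of a real rational function $R$ are exactly $x_1,\dots,x_N$, all simple, then $\Gamma(R)\cap\H$ realizes a link pattern. For each $\bx\in\X_N$, each link pattern $\alpha$ is realized by such a function $R_{\alpha,\bx}$. It is unique up to post-composition with a real M\"obius map, and its class depends smoothly on $\bx$.
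\end{thm}

Smoothness holds because the number of classes attains the bound from Schubert calculus, so that every solution is simple; see also \cite[Lemma A.6]{CW}. The pattern has no rays exactly when $\infty$ is not critical. In that case $N=2n$, the function belongs to the set $\CRR_{n+1}(\bx)$ of real rational functions of degree $n+1$ with critical points $\bx$, and its $n$ chords are the multiple SLE$(0)$ of pattern $\alpha$. Writing $S$ for the Schwarzian derivative, put
\begin{equation}\label{eq:Ualpha}
U_{\alpha,j}(\bx)=-2\Res_{z=x_j}SR_{\alpha,\bx}=\sum_{k\ne j}\frac{2}{x_j-x_k}-\sum_{\zeta}\frac{4}{x_j-\zeta}.
\end{equation}
The last sum is over the finite poles, with multiplicity, of any representative that is finite at $x_j$. This is the pole formula of \cite{ABKM,Zha}; for the Schwarzian form see \cite{BJRW,CW}. The residues determine $SR_{\alpha,\bx}$, so distinct patterns give distinct vectors $U_\alpha(\bx)$ at every $\bx$.

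\subsection{The Characterization}

\begin{def*}
An \textbf{ensemble} from $\bx\in\X_N$ consists of $N$ chordal Loewner chains with continuous driving functions $\lambda_j:[0,T_j)\to\R$, where $T_j>0$ and $\lambda_j(0)=x_j$, whose compact hulls $K^j_t\subset\overline\H$ are disjoint for different $j$. For $\bt\in I=\prod_j[0,T_j)$, let $H_{\bt}=\H\setminus\bigcup_jK^j_{t_j}$, and let $g_{\bt}:H_{\bt}\to\H$ be the conformal map with $g_{\bt}(z)=z+o(1)$ at infinity.
\end{def*}

The hulls are not assumed to be curves. Let $e_j$ be the $j$th coordinate vector and write $g_{\bt}=h_{j,\bt}\circ g_{t_je_j}$. The map $h_{j,\bt}$ is conformal near $\lambda_j(t_j)$. The \textbf{tips} $x_j(\bt)=h_{j,\bt}(\lambda_j(t_j))$ and the speeds $\nu_j(\bt)=h_{j,\bt}'(\lambda_j(t_j))^2$ are continuous in $\bt$, and the standard change of coordinates \cite[Section 4.6.1]{Law} gives
\begin{equation}\label{eq:Loewner}
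\partial_{t_j}g_{\bt}(z)=\frac{2\nu_j(\bt)}{g_{\bt}(z)-x_j(\bt)},\qquad \partial_{t_j}x_k(\bt)=\frac{2\nu_j(\bt)}{x_k(\bt)-x_j(\bt)}\quad(k\ne j).
\end{equation}
The images under $g_{\bt}$ of the remaining parts of the chains form, after a time change, an ensemble from $\bx(\bt)$. We call it the \textbf{future} at $\bt$.

\begin{def*}
An \textbf{isomorphism} $f:H_{\bs s}\to H_{\bt}$ is a map $f=g_{\bt}^{-1}\circ\phi\circ g_{\bs s}$, where $\phi\in\PSL(2,\R)$ and $\phi(x_j(\bs s))=x_j(\bt)$ for all $j$. The ensemble is \textbf{conformally Markov} if, for every isomorphism $f:H_{\bs s}\to H_{\bt}$, every $j$, and every sufficiently small $\varepsilon>0$, the map $f$ restricts to an isomorphism $H_{\bs s+\varepsilon e_j}\to H_{\bt+\delta e_j}$ for some $\delta>0$.
\end{def*}

In words, the way the chains continue depends only on the conformal type of the remaining domain with its tips. Next let
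\[
V(\bx)=\{P/W_{\bx}: P\in\R[z],\ \deg P\le N+2\}.
\]
These are the real meromorphic vector fields on $\Cx$ with at most simple poles at the $x_j$ and no other poles. Vector fields are pushed forward by $g_*v=(g'v)\circ g^{-1}$.

\begin{def*}
A field $v\in V(\bx)$ is \textbf{invariant} for an ensemble if $v_{\bt}:=(g_{\bt})_*v$ belongs to $V(\bx(\bt))$ for every $\bt\in I$. We then write $v_{\bt}=P_{\bt}/W_{\bx(\bt)}$.
\end{def*}

For $v\ne0$ this says that $g_{\bt}'(z)\,W_{\bx(\bt)}(g_{\bt}(z))/P_{\bt}(g_{\bt}(z))$ does not depend on $\bt$. When $P$ is a square this is the integral of motion of \cite[Theorem 2.7]{ABKM}. Our main result is the following.

\begin{thm}\label{thm:main}
For an ensemble from $\bx\in\X_N$ the following are equivalent.
\begin{enumerate}[(i)]
\item It is conformally Markov.
\item It has three linearly independent invariant fields.
\item $N=2n$, and there is an $R\in\CRR_{n+1}(\bx)$ such that every $K^j_t$ is an initial segment of the chord of $\Gamma(R)$ that starts at $x_j$.
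\end{enumerate}
In this case, with $\alpha$ the link pattern of $R$, for every $\bt\in I$ we have
\[
R\circ g_{\bt}^{-1}\in\CRR_{n+1}(\bx(\bt)),\qquad \partial_{t_j}x_j(\bt)=\nu_j(\bt)\,U_{\alpha,j}(\bx(\bt)).
\]
\end{thm}

The superpositions of \cite{ABKM} correspond to increasing paths in $I$. By uniqueness of solutions to the differential equations, the last assertion therefore recovers the description of the real locus in \cite[Theorem 2.2]{ABKM}, with no restriction at collisions of poles and critical points. The consequences of (iii) are essentially contained in \cite{PW,ABKM}. The new content is that (i) implies (iii). In particular the parity of $N$, the analyticity of the curves, and the existence of a potential all follow from the axioms.

Theorem \ref{thm:main} concerns one ensemble, so it applies to families without even a measurability hypothesis. Say that two ensembles \emph{begin alike} if they agree for a short time, up to a time change of each chain.

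\begin{cor}
Assign an ensemble $\mathcal E_{\bx}$ to every $\bx\in\X_N$. Suppose that the future of $\mathcal E_{\bx}$ at any $\bt$ begins like $\mathcal E_{\bx(\bt)}$, and that $\phi(\mathcal E_{\bx})$ begins like $\mathcal E_{\phi(\bx)}$ whenever $\phi\in\PSL(2,\R)$ and $\phi(\bx)\in\X_N$. Then $N$ is even, and every $\mathcal E_{\bx}$ consists of initial segments of a multiple SLE$(0)$.
\end{cor}

Indeed, the two hypotheses say that $\phi$ matches the futures at $\bs s$ and $\bt$ whenever $\phi(\bx(\bs s))=\bx(\bt)$, which is (i).

\subsection{Marked Points}
A \textbf{marking} is an effective divisor $D$ on $\Cx$, symmetric under conjugation, whose support avoids the hulls. An ensemble is \textbf{Markov relative to} $D$ if the definition above holds when we admit only isomorphisms that \emph{fix} $D$. This means that $f(z)=z+O((z-p)^{D(p)})$ in a local coordinate at each point $p$ of the support, where $f$ is extended by reflection.

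Let $d=\deg D$. The case $d=0$ is the one above, and $D=\infty$ is the chordal setting. Up to conjugation by $\PSL(2,\R)$ there are three markings with $d=2$: an interior point and its conjugate (radial), two boundary points (dipolar), and $D=2\infty$ (invariance under translations only).

\begin{thm}\label{thm:fields}
An ensemble that is Markov relative to a marking $D$ of degree $d\le2$ has at least $3-d$ linearly independent invariant fields that vanish on $D$.
\end{thm}

This is the source of all of the rigidity in the paper. The next theorem describes what one field gives, and shows that the range $d\le2$ cannot be enlarged.

\begin{thm}\label{thm:marked}
Let $D$ be a marking of degree $d$ whose support avoids $\bx$.
\begin{enumerate}[(a)]
\item If $d\le2$, every ensemble that is Markov relative to $D$ has a nonzero invariant field $P/W_{\bx}$ vanishing on $D$. For $t_j$ in an open dense subset of $[0,T_j)$, the zeros of $P_{\bt}$ follow the Loewner flow in $t_j$ and
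\begin{equation}\label{eq:drift}
\partial_{t_j}x_j=\nu_j\Big(\sum_{k\ne j}\frac{2}{x_j-x_k}-\sum_{P_{\bt}(\zeta)=0}\frac{2}{x_j-\zeta}\Big),
\end{equation}
with zeros counted by multiplicity. That is, the $j$th chain is an SLE$(0,\bs\rho)$ at these times.
\item If $d=2$, the fields in $V(\bx)$ that vanish on $D$ form a space of dimension $N+1$. For every $v$ outside a proper algebraic subset of it, short initial segments of the flow lines of $v$ from $x_1,\dots,x_N$ form an ensemble that is Markov relative to $D$.
\item If $d\ge3$, there are ensembles that are Markov relative to $D$, have smooth but nowhere analytic driving functions, and have no nonzero invariant field.
\end{enumerate}
\end{thm}

\subsection{Commuting Systems}
Let $U:\X_N\to\R^N$ be locally Lipschitz and set
\[
\mathcal L_j=U_j\partial_j+\sum_{k\ne j}\frac{2}{x_k-x_j}\partial_k.
\]
The $j$th coordinate of the maximal trajectory $t\mapsto e^{t\mathcal L_j}\bx$ in $\X_N$ is $C^1$, so it drives a simple curve $\gamma_j^{\bx}$ in $\H$ \cite{MR}. As in \cite[Section 5]{ABKM}, we call $U$ \textbf{commuting} if the following holds for $j\ne k$: whenever $\gamma^{\bx}_j[0,t]$ and $\gamma^{\bx}_k[0,s]$ are disjoint, mapping out the first sends the second to an initial segment of $\gamma_k^{\by}$, where $\by=e^{t\mathcal L_j}\bx$. We call $U$ \textbf{affine invariant} if it is translation invariant and homogeneous of degree $-1$. We call it \textbf{M\"obius invariant} if $\phi(\gamma_j^{\bx})$ begins like $\gamma_j^{\phi(\bx)}$ whenever $\phi\in\PSL(2,\R)$ and $\phi(\bx)\in\X_N$.

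\begin{thm}\label{thm:global}
The affine invariant commuting systems on $\X_N$ are exactly the $\binom{N}{\lfloor N/2\rfloor}$ systems $U_\alpha$. Such a system is M\"obius invariant if and only if $\alpha$ has no rays. Thus there are $C_n$ M\"obius invariant commuting systems for $N=2n$, and none for odd $N$.
\end{thm}

The $U_\alpha$ are gradients and solve the null vector equations; see \cite{ABKM,Zha} and \cite[Appendix A]{CW}. Chen and Wu obtain the same counts for solutions of those equations. In Theorem \ref{thm:global} the equations and the potential are conclusions. Examples \ref{eg:local} and \ref{eg:transl} show that the potential can fail to exist if $U$ is defined on only part of $\X_N$, or if scale invariance is dropped.

\section{The Markov Property and Field Integrals of Motion}\label{sec:IoM}

\subsection{Existence of Invariant Fields}
The idea is to find pairs of nearby isomorphic domains and to rescale the difference between the isomorphism and the identity. This rescaling is a classical device in the theory of transformation groups; see \cite{BM}. Since $\bx(\bt)$ is only known to be continuous, we find the pairs by a topological argument.

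Inequalities between times are coordinatewise. Let $\mathfrak{sl}_2$ be the space of real polynomial vector fields of degree at most two, and let $e^q\in\PSL(2,\R)$ be the time one map of $q\in\mathfrak{sl}_2$. For $\xi=(\bs\tau,q)\in\R^N\times\mathfrak{sl}_2$ define
\[
G_{\bt,\xi}=e^q\circ g_{\bt+\bs\tau},\qquad
\Lambda_{\bt}\xi=\frac{1}{g_{\bt}'}\Big(q(g_{\bt})+\sum_j\frac{2\nu_j(\bt)\tau_j}{g_{\bt}-x_j(\bt)}\Big).
\]
Then $\Lambda_{\bt}$ is a linear isomorphism onto the space $E_{\bt}$ of fields $v$ with $(g_{\bt})_*v\in V(\bx(\bt))$. We compare these spaces for different $\bt$ by regarding their elements as germs at $\infty$. Since $\Lambda_{\bt}$ is injective and continuous in $\bt$, the set of $\bt$ for which a given germ lies in $E_{\bt}$ is closed in $I$.

By \eqref{eq:Loewner} the map $\bt\mapsto g_{\bt}$ has continuous partial derivatives. Hence, for $\bt>\bs0$,
\begin{equation}\label{eq:expand}
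G_{\bt,\xi}^{-1}\circ g_{\bt}=\id-\Lambda_{\bt}\xi+o(|\xi|)\qquad(\xi\to0).
\end{equation}
This holds locally uniformly in $H_{\bt}$, and also in local coordinates near the support of $D$.

\begin{proof}[Proof of Theorem \ref{thm:fields}]
For $\bs s>\bs0$ let $\mathcal T_{\bs s}$ be the space of fields that vanish on $D$ and lie in $E_{\bt}$ for all $\bt\ge\bs s$. It suffices to prove that $\dim\mathcal T_{\bs s}\ge3-d$. Indeed, these finite dimensional spaces decrease as $\bs s=(\varepsilon,\dots,\varepsilon)$ decreases to $\bs0$, so they stabilize. The elements of the limit lie in $E_{\bt}$ for all $\bt>\bs0$, hence for all $\bt\in I$, and so are invariant.

Suppose that $\dim\mathcal T_{\bs s}\le2-d$. Choose a subspace $Y\subset\R^N\times\mathfrak{sl}_2$ of dimension $N+d+1$ with $\Lambda_{\bs s}Y\cap\mathcal T_{\bs s}=\{0\}$.

\emph{Step 1: isomorphisms near the identity.}
For small $\xi=(\bs\tau,q)$, let $X(\xi)$ consist of the $N$ points $e^q(x_j(\bs s+\bs\tau))$ together with the first $D(p)$ Taylor coefficients of $G_{\bs s,\xi}$ at each point $p\in\H\cup\Rx$ of the support of $D$. We use the coordinate $-1/z$ at infinity. The coefficients are real at boundary points, so $X$ is a continuous map into $\R^{N+d}$.

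The sphere of radius $r$ in $Y$ has dimension $N+d$. By the Borsuk--Ulam theorem, for each small $r$ it contains a point $\xi_r=(\bs\tau_r,q_r)$ with $X(\xi_r)=X(-\xi_r)$. Then
\[
f_r=G_{\bs s,-\xi_r}^{-1}\circ G_{\bs s,\xi_r}:H_{\bs s+\bs\tau_r}\to H_{\bs s-\bs\tau_r}
\]
is an isomorphism that fixes $D$. By \eqref{eq:expand}, $f_r=\id+2\Lambda_{\bs s}\xi_r+o(r)$. Along a sequence $r\to0$ we therefore have
\begin{equation}\label{eq:limit}
(f_r-\id)/r\to v,\qquad 0\ne v\in\Lambda_{\bs s}Y,
\end{equation}
and $v$ vanishes on $D$. We will show that $v\in E_{\bt}$ for every $\bt>\bs s$. By closedness this gives $v\in\mathcal T_{\bs s}$, a contradiction.

\emph{Step 2: propagation along the chains.}
Fix $\bs s<\bt<\bs u$ in $I$ and a closed disc $B\subset H_{\bs u}$. For small $r$, call $(\bs a,\bs b)$ an \emph{$r$-pair} if $\bs s+\bs\tau_r\le\bs a\le\bt$, $\bs b\le\bs u$, and $f_r$ restricts to an isomorphism $H_{\bs a}\to H_{\bs b}$. Equivalently, there is a $\psi\in\PSL(2,\R)$ with
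\begin{equation}\label{eq:pair}
g_{\bs a}=\psi\circ g_{\bs b}\circ f_r\ \text{ on }B,\qquad\psi(\bx(\bs b))=\bx(\bs a).
\end{equation}
These conditions pass to limits. So the $r$-pairs form a compact set, which contains $(\bs s+\bs\tau_r,\bs s-\bs\tau_r)$.

As $r\to0$ we have $\bs a-\bs b\to\bs0$ and $\psi\to\id$, uniformly over $r$-pairs. To see this, note that any subsequential limit satisfies $g_{\bs a}=\psi\circ g_{\bs b}$ on $B$, hence near infinity. The normalization forces $\psi=\id$, and then $\bs a=\bs b$. In particular, for small $r$ every $r$-pair has $\bs b<\bs u$.

For such $r$ take an $r$-pair that maximizes $\sum_ja_j$. If $a_j<t_j$, the Markov property shows that $f_r$ restricts to an isomorphism $H_{\bs a+\varepsilon e_j}\to H_{\bs b+\delta e_j}$. Here $\delta\to0$ as $\varepsilon\to0$, because the domains $H_{\bs a+\varepsilon e_j}$ exhaust $H_{\bs a}$. This gives a larger $r$-pair, which is impossible. Hence $\bs a=\bt$.

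\emph{Step 3: a second expansion.}
By Step 2 and \eqref{eq:pair}, $f_r=G_{\bt,\eta_r}^{-1}\circ g_{\bt}$ on $B$ for some $\eta_r\to0$. So $f_r=\id-\Lambda_{\bt}\eta_r+o(|\eta_r|)$ on $B$. Since $\Lambda_{\bt}$ is injective, \eqref{eq:limit} gives $|\eta_r|=O(r)$. Therefore $v=-\lim\Lambda_{\bt}\eta_r/r\in E_{\bt}$.
\end{proof}

\subsection{From Invariant Fields to SLE$(0,\rho)$}
It is shown in \cite[Proposition 3.2]{ABKM} that SLE$(0,\bs\rho)$ has an integral of motion. The next result goes in the opposite direction. Together with Theorem \ref{thm:fields} it proves Theorem \ref{thm:marked}(a).

\begin{prop}\label{prop:drift}
Let $v\ne0$ be an invariant field. The condition $P_{\bt}(x_j(\bt))\ne0$ depends only on $t_j$ and defines an open dense subset of $[0,T_j)$. On this set \eqref{eq:drift} holds and the zeros of $P_{\bt}$ follow the Loewner flow.
\end{prop}

\begin{proof}
The condition says that $v_{\bt}$ has a pole at $x_j(\bt)$. It is open, and it does not involve the other times because $h_{j,\bt}$ is conformal near $\lambda_j(t_j)$. Now vary only $t=t_j$. Differentiating $v_t\circ g_t=g_t'v$ and using \eqref{eq:Loewner} gives
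\begin{equation}\label{eq:vdot}
\partial_tv_t=-2\nu_j\,\frac{((z-x_j)v_t)'}{(z-x_j)^2}
\end{equation}
in $\H$. The integrated form of this identity continues analytically to the complement of small discs about the tips. So \eqref{eq:vdot} also holds on a fixed small circle around $x_j$, for a short time.

Write $v_t=c/(z-x_j)+b+O(z-x_j)$. The quantities $c$ and $cx_j$ are the residues of $v_t$ and $zv_t$ inside this circle, so they are $C^1$ in $t$. If $c\ne0$ then $x_j$ is $C^1$ and
\[
c\,\partial_tx_j=\Res_{z=x_j}\,(z-x_j)\partial_tv_t=-2\nu_jb.
\]
Since $b/c=P_t'(x_j)/P_t(x_j)-\sum_{k\ne j}(x_j-x_k)^{-1}$, this is \eqref{eq:drift}. For a short time the Loewner flow is conformal near every zero of $P_t$, so it transports these zeros with their multiplicities.

Finally, suppose that $c=0$ on an interval. The order $m\ge0$ of vanishing of $v_t$ at $x_j$ is upper semicontinuous, so it is constant on a subinterval. There $v_t$ is $C^1$ in $t$ on a fixed disc about $x_j$, by Cauchy's formula. If $m\ge1$, then $x_j$ is a simple zero of $v_t^{(m-1)}$ and is $C^1$ as well. In either case $\partial_tv_t$ has order at least $m-1$ at $x_j$. But the right hand side of \eqref{eq:vdot} has order exactly $m-2$, a contradiction.
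\end{proof}

We will often locate critical points by \emph{counting arcs}. If a real meromorphic function has local degree $k$ at a boundary point, then exactly $k-1$ arcs of its real locus enter $\H$ there, and they divide the straight angle equally.

For instance, let $v\in V(\bx)$ have a pole at $x_j$. The primitive $w$ of $1/v$ with $w(x_j)=0$ has a simple critical point, so one arc on which $w$ is real enters $\H$ at $x_j$. This is the \textbf{flow line} of $v$ from $x_j$.

\begin{lem}\label{lem:flow}
Let $v\in V(\bx)$ have a pole at every $x_j$. If the hulls of an ensemble are initial segments of the flow lines of $v$ and contain no zero of $v$, then $v$ is invariant, and $v_{\bt}$ has a pole at every tip.
\end{lem}

\begin{proof}
Continue $w$ to a neighborhood of the $j$th slit. The function $w\circ g_{\bt}^{-1}$ has real boundary values on an interval containing the image of the slit, so it extends by reflection. The only arc of its real locus that enters $\H$ along this interval is the image of the rest of the flow line. Thus $x_j(\bt)$ is its only critical point there, and it is simple. Now $v_{\bt}=1/(w\circ g_{\bt}^{-1})'$ near this interval, and $g_{\bt}^{-1}$ is conformal across the part of $\Rx$ away from the images of the slits. Hence $v_{\bt}\in V(\bx(\bt))$.
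\end{proof}

\section{Real Rational Functions and Loewner Flow}\label{sec:RRF}

We begin with the direct statement, using the reflection argument of \cite{PW}.

\begin{lem}\label{lem:direct}
Suppose that the hulls of an ensemble are initial segments of the arcs of $R=R_{\alpha,\bx}$. Then for all $\bt\in I$ the function $R\circ g_{\bt}^{-1}$ represents $R_{\alpha,\bx(\bt)}$, and $\partial_{t_j}x_j=\nu_jU_{\alpha,j}(\bx(\bt))$. If $\alpha$ has no rays, the ensemble is conformally Markov and has three linearly independent invariant fields.
\end{lem}

\begin{proof}
The function $R_{\bt}=R\circ g_{\bt}^{-1}$ is meromorphic in $\H$ and has continuous boundary values in $\Rx$. By reflection it is real rational. It has no critical points in $\H$, and its real locus in $\H$ is the image of the remaining parts of the arcs. Counting arcs shows that its finite critical points are the tips and are simple. Its pattern is $\alpha$, which proves the first claim.

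Normalize $R(\infty)=\infty$. Then $1/R'\in V(\bx)$ is invariant, with pushforward $1/R_{\bt}'$. Proposition \ref{prop:drift} and \eqref{eq:Ualpha} give the differential equation except at the finitely many $t_j$ at which the $j$th curve passes through a pole. Since $x_j$ and the right hand side are continuous, the equation holds at those times too.

Suppose that $\alpha$ has no rays. For each $q\in\mathfrak{sl}_2$ the field $q(R)/R'$ lies in $V(\bx)$ and has pushforward $q(R_{\bt})/R_{\bt}'\in V(\bx(\bt))$. This gives three independent invariant fields. If $\phi(\bx(\bs s))=\bx(\bt)$, then $R_{\bt}\circ\phi$ and $R_{\bs s}$ have the same critical points and the same pattern. By Theorem \ref{thm:EG} they have the same real locus, so $\phi$ matches the two futures.
\end{proof}

The next proposition recovers a rational function from the invariant fields.

\begin{prop}\label{prop:Luroth}
Suppose that an ensemble has two linearly independent invariant fields. Then there is a real rational function $R$ with $R(\infty)=\infty$ and the following properties.
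\begin{enumerate}[(a)]
\item Every $R\circ g_{\bt}^{-1}$ is real rational, $\H\cap\partial K^j_t\subset\Gamma(R)$, and every $x_j$ is a critical point of $R$.
\item Every invariant field equals $q(R)/R'$ for some $q\in\mathfrak{sl}_2$.
\item If there are three independent invariant fields, then $N=2n$ and $R\in\CRR_{n+1}(\bx)$.
\item If two independent invariant fields vanish at $\infty$, then the invariant fields vanishing at $\infty$ are exactly the span of $1/R'$ and $R/R'$. Every critical point of $R$ that is not a pole is then simple and is one of the $x_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal F$ be the set of real rational functions $F$ such that $F\circ g_{\bt}^{-1}$ is real rational for every $\bt$. It is a subfield of $\R(z)$ containing $\R$. It contains the ratio of any two nonzero invariant fields, so $\mathcal F\ne\R$. By L\"uroth's theorem $\mathcal F=\R(R)$ for some nonconstant $R$, and we may arrange that $R(\infty)=\infty$.

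As $z\to\partial H_{\bt}$ we have $g_{\bt}(z)\to\Rx$, and so $R(z)\to\Rx$. Thus $\H\cap\partial K^j_t\subset\Gamma(R)$. This set is nonempty for $t>0$ and shrinks to $x_j$ as $t\to0$. Therefore $\Gamma(R)$ enters $\H$ at $x_j$, and $x_j$ is critical. This proves (a).

Let $v\ne0$ be invariant. Since $(vR')\circ g_{\bt}^{-1}=v_{\bt}\cdot(R\circ g_{\bt}^{-1})'$, we have $vR'\in\mathcal F$. So $v=q(R)/R'$ is the pullback by $R$ of a real rational vector field $q$. If $R$ has local degree $k$ at $z\in\Cx$ and $q$ has order $m$ at $R(z)$, then as vector fields
\begin{equation}\label{eq:order}
\operatorname{ord}_zv=km-(k-1).
\end{equation}
Suppose that $m\le-1$. If $k\ge2$, then $v$ has a pole of order at least three. If $k=1$, then $v$ has a pole at a noncritical point, which by (a) is not one of the $x_j$. Both contradict $v\in V(\bx)$. So $q$ has no poles on $\Cx$, which proves (b).

If some invariant field has $m=0$ at $R(z)$, then \eqref{eq:order} shows that $z$ is either noncritical or a simple critical point among the $x_j$. In case (c) all $q\in\mathfrak{sl}_2$ occur, so this applies to every $z$. The Riemann--Hurwitz formula then gives $N=2\deg R-2$. In case (d), \eqref{eq:order} shows that $v$ vanishes at $\infty$ exactly when $q$ does, that is, when $\deg q\le1$. So all such $q$ occur, and $q=1$ has $m=0$ at every finite value.
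\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:fields} with $D=0$ shows that (i) implies (ii). Lemma \ref{lem:direct} shows that (iii) implies (i) and the final assertion.

Assume (ii). Proposition \ref{prop:Luroth} gives $R\in\CRR_{n+1}(\bx)$ such that, for each hull $K=K^j_t$, the set $\H\cap\partial K$ lies on the chords of $R$. Each component of $\H\setminus\Gamma(R)$ is therefore contained in $K$ or disjoint from it. Such a component has at least two of the $x_k$ on its boundary, while the compact set $K$ contains only $x_j$. Hence $K\cap\H$ lies on the chords. As $\H\setminus K$ is simply connected, each component of $K\cap\H$ reaches the real line. It must do so at an endpoint of a chord, and this endpoint must be $x_j$. This is (iii).
\end{proof}

\section{Commutation with One Marked Boundary Point}\label{sec:comm}

Proposition \ref{prop:Luroth}(d) allows $R$ to have multiple poles away from $\bx$ and $\infty$, and locally such poles do occur. To prove Theorem \ref{thm:global} we show that, for a system defined on all of $\X_N$, the forward and backward flows would drive any such pole into a singularity of $U$.

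Fix an affine invariant commuting system $U$. Mapping out the curves one at a time shows that, for any ensemble of initial segments of the $\gamma_j^{\bx}$, the future at $\bt$ consists of initial segments of the $\gamma_j^{\bx(\bt)}$. By affine invariance such an ensemble is Markov relative to $D=\infty$. Theorem \ref{thm:fields} and Proposition \ref{prop:Luroth}(d) show that its invariant fields vanishing at $\infty$ form a space of dimension exactly two.

This space can only grow when the segments are shortened, so it depends only on $\bx$. It determines the function $R=R_{\bx}$ of Proposition \ref{prop:Luroth} up to real affine post-composition. Moreover $\gamma_j^{\bx}\subset\Gamma(R_{\bx})$, and since the fields push forward to the future we may take
\begin{equation}\label{eq:transport}
R_{\bx(\bt)}=R_{\bx}\circ g_{\bt}^{-1}.
\end{equation}
We always normalize by \eqref{eq:transport} along the forward and backward flows.

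\subsection{The Graph and Its Moves}
Call $\bx$ \textbf{simple} if every $x_j$ is a simple critical point of $R_{\bx}$. By counting arcs, $\bx(\bt)$ is simple as soon as no $\gamma_j^{\bx}(t_j)$ is a critical point of $R_{\bx}$. So simple configurations are dense.

For simple $\bx$, regard the part of $\Gamma(R)$ in $\H\cup\Rx$ as a graph whose vertices are the critical points and $\infty$. The finite vertices other than the $x_j$ are called \textbf{extra}. They are multiple poles. Each $x_j$ meets two real edges and one edge $\ell_j$ in $\H$.

Orient each edge in the direction in which a continuous branch of $\arctan R$ increases, and let its \textbf{length} be the total increase. Similar coordinates are used in \cite{EG02}. At $x_j$ the two real edges are both outgoing or both incoming, and $\ell_j$ has the opposite sense.

\begin{lem}\label{lem:edge}
Every edge that has an extra vertex at one end has some $x_j$ at the other.
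\end{lem}

\begin{proof}
Otherwise both ends are poles, and the edge contains an arc without critical points that $R$ maps bijectively onto $\R$. All critical values of $R$ lie in $\Rx$, so the corresponding branch of $R^{-1}$ continues to both half-planes. It is an injective meromorphic function on $\C$, hence a M\"obius map. Then $\deg R=1$, which is false.
\end{proof}

The forward flow of $\mathcal L_i$ maps out $\gamma_i^{\bx}$. For the backward flow $\by(s)=e^{-s\mathcal L_i}\bx$, let $h_s$ be the normalized map of $\H$ onto $\H\setminus\gamma_i^{\by(s)}[0,s]$. It folds an interval $J_s\ni x_i$ onto the two sides of the slit, and $J_s$ grows continuously with $s$. Since $R_{\bx}=R_{\by(s)}\circ h_s$, the two halves of $J_s$ have equal length. Put $x_0=-\infty$ and $x_{N+1}=+\infty$.

\begin{lem}\label{lem:continue}
The maximal curve $\gamma_i^{\bx}$ is not contained in a compact set $A\subset\overline\H$ such that $\H\setminus A$ is simply connected and $A\cap\R\subset(x_{i-1},x_{i+1})$. Along the maximal backward trajectory, the intervals $J_s$ are not contained in a compact subinterval $A$ of $(x_{i-1},x_{i+1})$.
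\end{lem}

\begin{proof}
Otherwise the forward maps, or respectively the maps $h_s$, extend by reflection to normalized univalent maps on the complement of $A$ and its mirror image. Such maps form a compact family. So the capacity, and hence the lifetime of the trajectory, is finite.

Choose $a,b\in(x_{i-1},x_{i+1})$ on either side of $A\cap\R$. The images of $a$, $b$, and the $x_k$ with $k\ne i$ stay bounded and separated, and the $i$th coordinate of the trajectory stays between the images of $a$ and $b$. The trajectory thus stays in a compact subset of $\X_N$, contradicting maximality.
\end{proof}

Consequently two moves are available at a simple configuration.
\begin{itemize}
\item If $\theta$ is less than the length of $\ell_i$, the forward flow can map out a piece of $\ell_i$ of length $\theta$. This shortens $\ell_i$ by $\theta$ and lengthens both real edges at $x_i$ by $\theta$.
\item If $\theta$ is less than the lengths of both real edges at $x_i$, the backward flow can fold together pieces of them of length $\theta$. This shortens both by $\theta$ and lengthens $\ell_i$ by $\theta$.
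\end{itemize}
In both cases the new configuration is simple, its oriented graph is isomorphic to the old one, and all other lengths are unchanged. To \textbf{advance} $x_i$ by $\theta$ is to make whichever move shortens the outgoing edges at $x_i$ and lengthens the incoming ones.

\subsection{Excluding Multiple Poles}

\begin{prop}\label{prop:noextra}
No simple configuration has an extra vertex.
\end{prop}

\begin{proof}
An \emph{arch} is an edge in $\H$ that joins a real extra vertex to some $x_j$. Its \emph{size} is the number of points $x_k$ strictly between its endpoints. By Lemma \ref{lem:edge}, every real extra vertex is the end of an arch.

An extra vertex $\eta\in\H$ also produces an arch. It has at least four edges, and they end at distinct points $x_k$. Let $x_i$ be the leftmost of these and $x_l$ the rightmost. By Lemma \ref{lem:continue} the curve $\gamma_i^{\bx}$ passes through $\eta$. Map it out up to a point slightly beyond $\eta$. The new configuration is simple, and an edge at $\eta$ that the curve did not use becomes an arch. Its extra endpoint lies between the new positions of $x_{i-1}$ and $x_{i+1}$, so its size is at most $l-i$.

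Suppose now that the proposition fails. Among all arches of all simple configurations choose one of least size, joining $\zeta$ to $x_j$. After reflecting the system in the imaginary axis if necessary, we may assume that $\zeta<x_j$. The size is not zero, for otherwise $\gamma_j^{\bx}$ would stay on the arch, contrary to Lemma \ref{lem:continue}. Call the points $x_k,\dots,x_{j-1}$ under the arch \emph{inner}.

There is no extra vertex under the arch or in $(\zeta,x_j)$, and no edge from $\zeta$ runs under the arch. In each case the edges in question would end at inner points and would yield a smaller arch, either directly or by the preceding paragraph. So the edges $\ell_k,\dots,\ell_{j-1}$ join the inner points in pairs, and the number of inner points is even.

Replacing $R$ by $-R$ if necessary, assume that the real edge $(\zeta,x_k)$ is outgoing at $x_k$. Consecutive real edges alternate in direction, so by parity the edge $(x_{j-1},x_j)$ is incoming at $x_{j-1}$. Advance each inner point in turn by $\theta$, where $\theta$ is less than the lengths of $(\zeta,x_k)$ and of all edges between inner points. Each edge between inner points is shortened once and lengthened once, so it recovers its length. The edge $(x_{j-1},x_j)$ is lengthened, and $(\zeta,x_k)$ is shortened by $\theta$. After finitely many such rounds, $(\zeta,x_k)$ is shorter than $(x_k,x_{k+1})$.

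Let $\xi\in(x_k,x_{k+1})$ be the point for which $(x_k,\xi)$ and $(\zeta,x_k)$ have equal length. It is not a vertex. Run the flow of $\mathcal L_k$ backward. By Lemma \ref{lem:continue} there is an $s$ with $J_s=[\zeta,\xi]$; put $\by=\by(s)$. The arcs of $\Gamma(R_{\by})$ that enter $\H$ at $y_k$ are the slit and the images of the edges that enter $\H$ at $\zeta$. There is at least one of the latter, and they all lie to the left of the slit. Since the arcs are equally spaced, $\gamma_k^{\by}$ leaves the real line at an angle of at most $\pi/3$.

This is impossible for a $C^1$ driving function. The curve $\gamma_k^{\by}[0,t]$ lies in a vertical strip of width $O(t)$, because its real parts lie in the range of the driving function. A curve that starts at such an angle would then have diameter $O(t)$ and half-plane capacity $O(t^2)$, whereas the capacity is $2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
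Let $U$ be affine invariant and commuting. If $\bx$ is simple, then Proposition \ref{prop:noextra} and Theorem \ref{thm:EG} show that $R_{\bx}=R_{\alpha,\bx}$ for some $\alpha$. The curves $\gamma_j^{\bx}$ follow its arcs, so $U(\bx)=U_\alpha(\bx)$ by Lemma \ref{lem:direct}. The finitely many sets $\{U=U_\alpha\}$ are closed and disjoint, and their union is dense in the connected space $\X_N$. Hence one of them is all of $\X_N$.

Conversely, $U_\alpha$ is smooth and affine invariant by Theorem \ref{thm:EG}. By Lemma \ref{lem:direct} the flow of $\mathcal L_j$ traces the arc of $R_{\alpha,\bx}$ from $x_j$. The trajectory ends when the arc does, since two coordinates collide at the end of a chord and a ray has infinite capacity. The identity $R_{\alpha,\bx}\circ g_{\bt}^{-1}=R_{\alpha,\bx(\bt)}$ then shows that $U_\alpha$ is commuting.

If $\alpha$ has no rays, M\"obius invariance follows from the uniqueness in Theorem \ref{thm:EG}. If $U_\alpha$ is M\"obius invariant, its ensembles are conformally Markov. By Theorem \ref{thm:main} they have drift $U_\beta$ for a pattern $\beta$ without rays, and so $\alpha=\beta$.
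\end{proof}

\section{Larger Markings and Examples}\label{sec:eg}

\subsection{Markings of Degree at Least Two}
We use twice that a M\"obius map is determined, continuously, by its jets along a divisor of degree at least three.

\begin{proof}[Proof of Theorem \ref{thm:marked}(b)]
Let $q_D\in\mathfrak{sl}_2$ have zero divisor $D$. The fields in $V(\bx)$ that vanish on $D$ are $v=q_DQ/W_{\bx}$ with $\deg Q\le N$. Generically $Q=c\prod_{k=1}^N(z-\zeta_k)$, with the $\zeta_k$ distinct and disjoint from $\bx$ and the support of $D$. Fix a point $p$ of that support and define
\[
\Phi_{\bx}(c,\bs\zeta)=(\beta,r_1,\dots,r_N),\qquad \beta=\frac{Q}{W_{\bx}}(p),\qquad r_k=\frac{W_{\bx}(\zeta_k)}{q_D(\zeta_k)Q'(\zeta_k)}.
\]
Here $r_k$ is the residue of $dz/v$ at $\zeta_k$, and $\beta$ is the ratio of the leading coefficients of $v$ and $q_D$ at $p$. Both are preserved when $v$ is pushed forward by a conformal map that fixes $D$.

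At $(c,\bs\zeta)=(1,\bx)$ we have $\partial_c\beta=1$, $\partial_cr_k=0$, and $\partial_{\zeta_l}r_k=\delta_{kl}/q_D(x_k)$. The Jacobian of $\Phi_{\bx}$ is symmetric in the $\zeta_k$, so it is a nonzero rational function of the coefficients of $Q$. Take a generic real $Q$ at which it does not vanish.

By Lemma \ref{lem:flow}, short segments of the flow lines of $v$ form an ensemble for which $v$ is invariant. Let $f=g_{\bt}^{-1}\circ\phi\circ g_{\bs s}$ be an isomorphism that fixes $D$. If the segments are short, then $\phi$ is close to the identity, since it nearly fixes $D$ and $x_1$.

Choose $\psi\in\PSL(2,\R)$ close to the identity so that $G=\psi\circ g_{\bt}$ fixes $D$, and put $\by=\psi(\bx(\bt))$. The fields $G_*v$ and $(G\circ f)_*v$ both lie in $V(\by)$, vanish on $D$, and are close to $v$. They have the same image under $\Phi_{\by}$. By the inverse function theorem with parameters, they are equal. Thus $f_*v=v$, and $f$ carries the flow line leaving each tip to the flow line leaving the corresponding tip. This is the Markov property.
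\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marked}(c)]
Take smooth, nowhere analytic driving functions with $\lambda_j(0)=x_j$ and $\lambda_j'(0)=\mu$. By \cite[Section 4.6.1]{Law},
\[
\partial_{t_j}x_j=h_{j,\bt}'(\lambda_j)\lambda_j'-3h_{j,\bt}''(\lambda_j).
\]
So the map $X$ of Section \ref{sec:IoM}, now based at $\bs s=\bs0$ and defined for $\bs\tau\ge\bs0$, is $C^1$.

Suppose that its differential at the origin annihilates $(\bs\tau,q)$. Then the field $q+\sum_k2\tau_k/(z-x_k)$ vanishes on $D$, and
\[
\mu\tau_j+q(x_j)+\sum_{k\ne j}\frac{2\tau_k}{x_j-x_k}=0,\qquad j=1,\dots,N.
\]
A nonzero element of $\mathfrak{sl}_2$ has only two zeros and $d\ge3$. So the first condition gives $|q|\le C|\bs\tau|$, with $C$ independent of $\mu$. For large $\mu$ the second condition then forces $\bs\tau=0$ and $q=0$. Hence $X$ is injective near the origin.

If the $T_j$ are small, every isomorphism $g_{\bt}^{-1}\circ\phi\circ g_{\bs s}$ that fixes $D$ has $\phi=e^q$ with $q$ small, and $X(\bs s,q)=X(\bt,0)$. It is therefore the identity, and the Markov property holds trivially. A nonzero invariant field would, by Proposition \ref{prop:drift}, make $\lambda_1$ a coordinate of a solution of an analytic differential equation on some interval. So there is none.
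\end{proof}

\subsection{Commuting Systems without a Potential}
In both examples we assign a field $v\in V(\bx)$ to each configuration, and specify it by data that the maps $g_{\bt}$ preserve. By Lemma \ref{lem:flow} the pushforward $v_{\bt}$ is then the field assigned to $\bx(\bt)$. So the flow lines commute, and their drifts are given by \eqref{eq:drift}.

\begin{eg}\label{eg:local}
Let $N=3$ and $v=(z-\zeta)^3/W_{\bx}$, and require that $dz/v$ have no residue at $\zeta$. This means that $\zeta=(x_1+x_2+x_3)/3$. On the open set where $\zeta\ne x_2$ we obtain the affine invariant, locally commuting system
\[
U_j=\sum_{k\ne j}\frac{2}{x_j-x_k}-\frac{6}{x_j-\zeta}.
\]
It is not a gradient, since $\partial_kU_j-\partial_jU_k=2(x_k-\zeta)^{-2}-2(x_j-\zeta)^{-2}$. The primitive of $1/v$ has a double pole at $\zeta$, and the drift blows up when this pole meets $x_2$, as Proposition \ref{prop:noextra} suggests.
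\end{eg}

\begin{eg}\label{eg:transl}
Let $N=2$ and fix $r_1,r_2>0$. We require
\[
\frac1{v(z)}=\frac{(z-x_1)(z-x_2)}{(z-\zeta_1)(z-\zeta_2)}=1-\frac{r_1}{z-\zeta_1}+\frac{r_2}{z-\zeta_2},\qquad\zeta_1<x_1<x_2<\zeta_2.
\]
With $y=x_2-x_1$ and $\sigma=\sqrt{y^2+4r_1r_2}$, the unique solution is
\[
\zeta_1=x_1-r_1-\frac{\sigma-y}{2},\qquad\zeta_2=x_2+r_2+\frac{\sigma-y}{2}.
\]
The resulting commuting system is translation invariant and real analytic on all of $\X_2$. From \eqref{eq:drift},
\[
U_1+U_2=\frac{2(r_1-r_2)}{r_1r_2}\cdot\frac{\sigma}{r_1+r_2+\sigma}.
\]
Since $\partial_2U_1-\partial_1U_2=\frac{d}{dy}(U_1+U_2)$, the system is a gradient only when $r_1=r_2$. In that case the exponential of a multiple of $\int dz/v$ is a quasi-exponential of the kind studied in \cite{CW}. For $r_1\ne r_2$ the system lies outside that classification.
\end{eg}

\section{Concluding Remarks}\label{sec:end}

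The number $3-d$ in Theorem \ref{thm:fields} is the excess of the number of growth parameters over the number of moduli. An excess of three forces multiple SLE$(0)$. An excess of two forces a rational function, and forces a link pattern once the system is defined everywhere. An excess of one forces SLE$(0,\bs\rho)$, and with no excess the curves need not be analytic.

Our description of the case $d=2$ is not a complete classification. Theorem \ref{thm:marked} shows that an invariant field is always necessary and generically sufficient, but it does not decide which exceptional fields give Markov ensembles. We have also not determined which residues of $dz/v$ lead to commuting systems on the whole configuration space. Example \ref{eg:transl} shows that the answer is strictly larger than the family of systems with a potential. It would be interesting to know whether the moves of Section \ref{sec:comm}, together with an analogue of Theorem \ref{thm:EG} for rational differentials with prescribed residues, can produce the full list.

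\end{document}
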